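\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A short proof of the $n$-point correlation theorem for quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a nondegenerate irrational quadratic form in $d\geq5$ variables. For $n\leq d$, O.~Sargent found the asymptotic number of $n$-tuples of integral points in a large ball for which the consecutive differences $Q(v_i)-Q(v_{i+1})$ fall in given intervals. He also obtained a rate for Diophantine forms. We give a short, self-contained proof of both results. It works for every $n\geq2$ and gives the better rate $T^{-1/4}\log^nT$. The mean value estimate of G\"otze and Margulis, which the original proof quotes, is proved here in about a page, by recording the last scale at which a subgroup of least covolume changes.
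\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Let $Q$ be a nondegenerate quadratic form on $\R^d$. We call $Q$ \emph{irrational} if it is not proportional to a form with rational coefficients. G.~Margulis \cite{Mar} settled the Oppenheim Conjecture by showing that an indefinite irrational form with $d\geq3$ takes a dense set of values on $\Z^d$. For $d\geq5$ these values are also equidistributed. The lower bound for the counting function is due to S.~G.~Dani and Margulis \cite{DM}, and the upper bound to A.~Eskin, Margulis and S.~Mozes \cite{EMM}. A second approach, through theta series, covers definite forms as well and produces error terms. It was developed by V.~Bentkus and F.~G\"otze \cite{BG} for $d\geq9$ and by G\"otze \cite{Go} for definite forms with $d\geq5$. G\"otze and Margulis then treated all forms with $d\geq5$, in a preprint that became the paper \cite{BGHM} with P.~Buterus and T.~Hille.

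Correlations describe the values of $Q$ in more detail. Write $v\in\R^{nd}$ as $(v_1,\dots,v_n)$ with $v_i\in\R^d$, and put
\[
\mathbf{Q}(v)=\bigl(Q(v_1)-Q(v_2),\dots,Q(v_{n-1})-Q(v_n)\bigr).
\]
For a Borel set $S\subset\R^{n-1}$, and with $\|\cdot\|$ the Euclidean norm, let
\[
P(S,T)=\{v\in\R^{nd}:\mathbf{Q}(v)\in S,\ \|v\|\leq T\},
\]
\[
N(S,T)=\#\bigl(\Z^{nd}\cap P(S,T)\bigr),\qquad V(S,T)=\mathrm{Vol}\,P(S,T).
\]
Throughout, $I=I_1\times\dots\times I_{n-1}$ is a product of bounded intervals of positive length. The $n$-point correlation problem asks whether $N(I,T)\sim V(I,T)$ for irrational $Q$. W.~M\"uller proved this for $d\geq4n$ in \cite{Mu1}, and for positive definite forms with $d\geq4$ and any $n$ in \cite{Mu2}. O.~Sargent \cite{Sar} used the estimates of G\"otze and Margulis to prove it in every signature for $d\geq5$ and $2<n\leq d$. Our purpose is to give a simple proof of Sargent's theorems, including the estimates on which they depend.

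\subsection{Statement of results}

Put $D=nd-2(n-1)$.

\begin{thm}\label{thm:main}
Let $d\geq5$ and $n\geq2$, and let $Q$ be nondegenerate and irrational. There is a constant $C_{Q,n}>0$ such that, for every $I$,
\[
\lim_{T\to\infty}\frac{N(I,T)}{V(I,T)}=1\qquad\text{and}\qquad\lim_{T\to\infty}\frac{N(I,T)}{T^{D}}=C_{Q,n}\prod_{i=1}^{n-1}|I_i|.
\]
\end{thm}

We identify $Q$ with its symmetric matrix. Let $0<\kappa<1$ and $A>0$. As in \cite{Sar}, $Q$ has \emph{type} $(\kappa,A)$ if
\[
\|q^{-1}M-tQ\|\geq Aq^{-1-\kappa}
\]
for all $M\in\mathrm{Mat}_d(\Z)$, all integers $q\geq1$ and all $t\in[1,2]$.

\begin{thm}\label{thm:rate}
Let $d\geq5$ and $n\geq2$, and let $Q$ be nondegenerate and of type $(\kappa,A)$. For every $I$ there are constants $C$ and $T_0$ such that, for $T\geq T_0$,
\[
\left|\frac{N(I,T)}{V(I,T)}-1\right|\leq C\,T^{-1/4}\log^nT.
\]
\end{thm}

\begin{rem}
These statements contain Theorems 1.1 and 1.2 of \cite{Sar}. There $2<n\leq d$, and the rate is $T^{-\delta(\kappa)}\log^{n-1}T$ with
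\[
\delta(\kappa)=\frac{2(d-4)(1-\kappa)}{(1+nd)(d+1+\kappa)}<\frac{2}{1+nd}\leq\frac18.
\]
\end{rem}

\subsection{Relation to the Berry--Tabor Conjecture}

The intervals here are fixed, so they are much longer than the mean spacing of the values of $Q$. Correlations on the scale of the mean spacing are the subject of the Berry--Tabor Conjecture for flat tori, which we do not address. See \cite{KMW} for recent progress and references.

\subsection{Outline of the proof and origin of the methods}

The framework is that of \cite{Go,BGHM,Sar}. In Section \ref{sec:setup}, Fourier inversion expresses a smoothed version of $N-V$ through a product of $n$ theta series $\theta$ and the product of the corresponding integrals $\vartheta$. In Section \ref{sec:bounds}, $\theta$ is bounded by a height function $\alpha$ along an $SL_2(\R)$-orbit of lattices. Section \ref{sec:proof} completes the proofs, using volume estimates from Section \ref{sec:volume}. Three changes make the argument short.

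The main one concerns the G\"otze--Margulis bound for the mean of $\alpha^{1/2}$ (Proposition \ref{prop:mean}), which is quoted without proof in \cite[Section 3.3]{Sar}. The method of \cite{EMM} iterates a system of integral inequalities. A constant lost at each step costs a factor $T^{\varepsilon}$ in the end, as in the recent work of W.~Kim and K.~Yeon \cite{KY} on systems of integral forms. Theorem \ref{thm:main} leaves no room for such a factor. In \cite{BGHM} it is removed by making the inequalities sharp, with the help of specially constructed quasinorms and spherical functions. We instead follow a subgroup of least covolume back to the last scale at which it changed, and cover all later scales in a single step. Constants then do no harm, and a discrete Gronwall argument finishes the proof. We borrow the intersection--sum inequality and the concave exponents $j(2d-j)$ from \cite{EMM}, and the use of linear factors in Lemma \ref{lem:one} from \cite{BGHM}. Following individual subgroups along an orbit is an idea from non-divergence theory, for instance \cite{KM}. To our knowledge the resulting proof is new.

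Secondly, \cite{Sar} splits the Fourier integral into three terms, and the term near the origin forces $n\leq d$. We telescope $\prod\theta-\prod\vartheta$, bound the factor $\theta-\vartheta$ uniformly, and integrate the other $n-1$ factors. This handles all three terms at once, for every $n$.

Thirdly, we treat $\|v\|^2$ as one more quadratic form. This only changes the starting point of the orbit, and the mean value bound is uniform in that point. The sharp cut-off $\|v\|\leq T$ therefore costs one logarithm, and no Bessel functions appear.

The only results we quote are textbook ones: basic Fourier analysis, the classification of the finite-dimensional representations of $SL_2(\R)$, and Karamata's Tauberian theorem, which is used only for the volume.

\section{Set up}\label{sec:setup}

Fix $d\geq5$, $n\geq2$, a nondegenerate form $Q$ and the box $I$. Implied constants depend only on these data, and on $(\kappa,A)$ when $Q$ has a type. Matrices carry the operator norm. We always assume that $T\geq1$ and $0<\epsilon<\frac12\min\{1,|I_1|,\dots,|I_{n-1}|\}$.

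\subsection{Smoothing}

Put $I_n=[-1,1]$. If $I_i$ has endpoints $a<b$, let $I_i^{\pm}=[a\mp\epsilon,b\pm\epsilon]$, and let $I^\pm=I_1^\pm\times\dots\times I_{n-1}^\pm$. For $1\leq i\leq n$ take the trapezoidal functions $\chi_i^\pm$, with slopes $0$ and $\pm\epsilon^{-1}$, such that
\[
\mathbf{1}_{I_i^-}\leq\chi_i^-\leq\mathbf{1}_{I_i}\leq\chi_i^+\leq\mathbf{1}_{I_i^+}.
\]
Define
\[
G^\pm(v)=\chi_n^\pm\bigl(\|v\|^2/T^2\bigr)\prod_{i=1}^{n-1}\chi_i^\pm\bigl(Q(v_i)-Q(v_{i+1})\bigr),\qquad
\mathcal{R}^\pm=\sum_{v\in\Z^{nd}}G^\pm(v)-\int_{\R^{nd}}G^\pm(v)\,dv.
\]
Then $G^-\leq\mathbf{1}_{P(I,T)}\leq G^+$, and $\int G^\pm$ lies between $V(I,T)$ and $V(I^\pm,T\sqrt{1\pm\epsilon})$. By Lemma \ref{lem:volume} these two volumes differ by $O(\epsilon T^D)$. Hence
\begin{equation}\label{eq:smooth}
|N(I,T)-V(I,T)|\ll\max_\pm|\mathcal{R}^\pm|+\epsilon T^D.
\end{equation}
The two signs are treated alike, so we drop them.

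\subsection{Fourier transforms}

We use the normalisation $f(t)=\int_\R\widehat f(\xi)e^{\pi\ii\xi t}\,d\xi$. Let $f_i=\chi_i$ for $i<n$ and $f_n(t)=e^{\pi t}\chi_n(t)$. Each $f_i$ is continuous and compactly supported, with integral and total variation $O(1)$, and $f_i'$ has total variation $O(\epsilon^{-1})$. Integrating by parts up to twice gives
\begin{equation}\label{eq:phi}
|\widehat f_i(\xi)|\ll\phi(\xi):=\frac{1}{(1+|\xi|)(1+\epsilon|\xi|)}.
\end{equation}

For $x,\lambda\in\R$ put $Z=Z(x,\lambda)=xQ+\lambda T^{-2}\Id$ and
\[
\theta(x,\lambda)=T^{-d}\sum_{m\in\Z^d}\exp\bigl(-\pi\|m\|^2/T^2+\pi\ii\langle Zm,m\rangle\bigr).
\]
Let $\vartheta(x,\lambda)$ be the same expression with the sum replaced by an integral over $\R^d$. Both functions are $O(1)$. For $\omega\in\R^{n-1}$ set $x_i=\omega_i-\omega_{i-1}$ for $1\leq i\leq n$, where $\omega_0=\omega_n=0$. Then $\langle\omega,\mathbf{Q}(v)\rangle=\sum_ix_iQ(v_i)$. Fourier inversion for each $f_i$ gives the absolutely convergent integral
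\begin{equation}\label{eq:fourier}
\mathcal{R}=T^{nd}\int_{\R}\int_{\R^{n-1}}\widehat f_n(\lambda)\prod_{i=1}^{n-1}\widehat f_i(\omega_i)\left(\prod_{i=1}^n\theta(x_i,\lambda)-\prod_{i=1}^n\vartheta(x_i,\lambda)\right)d\omega\,d\lambda.
\end{equation}

\begin{lem}\label{lem:gauss}
For all $x,\lambda\in\R$ we have $|\vartheta(x,\lambda)|=\det(\Id+T^4Z^2)^{-1/4}$ and
\[
|\theta(x,\lambda)-\vartheta(x,\lambda)|\leq\sum_{k\in\Z^d\setminus\{0\}}\exp\left(-\frac{\pi T^2\|k\|^2}{1+T^4\|Z\|^2}\right).
\]
Moreover $\int_\R|\vartheta(x,\lambda)|\,dx\ll T^{-2}$, uniformly in $\lambda$.
\end{lem}

\begin{proof}
Let $B=\Id-\ii T^2Z$. Poisson summation gives
\[
\theta(x,\lambda)=(\det B)^{-1/2}\sum_{k\in\Z^d}\exp\bigl(-\pi T^2\langle B^{-1}k,k\rangle\bigr),
\]
and the term $k=0$ is $\vartheta(x,\lambda)$. The first two claims follow, since $\mathrm{Re}\,B^{-1}=(\Id+T^4Z^2)^{-1}$. If $\mu_1,\dots,\mu_d\neq0$ are the eigenvalues of $Q$, the first claim gives
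\[
|\vartheta(x,\lambda)|\leq\sum_{l=1}^d\bigl(1+(T^2\mu_lx+\lambda)^2\bigr)^{-d/4}.
\]
Integrating in $x$ proves the last claim.
\end{proof}

\section{Bounding the theta series}\label{sec:bounds}

To estimate \eqref{eq:fourier} we need one bound on average and one pointwise bound. Let
\[
\Delta(\epsilon,T)=\sup\bigl\{|\theta(x,\lambda)-\vartheta(x,\lambda)|:|x|,|\lambda|\leq2\epsilon^{-2}\bigr\}.
\]

\begin{thm}\label{thm:theta}
The following estimates hold.
\begin{enumerate}
\item Uniformly in $y,\lambda\in\R$, we have $\int_y^{y+1}|\theta(x,\lambda)|\,dx\ll T^{-2}$.
\item Suppose that $Q$ is irrational and $\epsilon$ is fixed, or that $Q$ has type $(\kappa,A)$ and $\epsilon=T^{-1/4}$. Then $\Delta(\epsilon,T)\leq2\epsilon$ for all sufficiently large $T$.
\end{enumerate}
\end{thm}

\subsection{From theta series to lattices}

For a discrete subgroup $W\subset\R^{2d}$ with basis $w_1,\dots,w_j$, let $\|W\|=\|w_1\wedge\dots\wedge w_j\|$ be its covolume in its span $\R W$. The zero subgroup has covolume $1$. For a lattice $\Lambda\subset\R^{2d}$ and $0\leq j\leq2d$, put
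\[
\alpha_j(\Lambda)=\max\{\|W\|^{-1}:W\subset\Lambda\text{ a subgroup of rank }j\},\qquad\alpha(\Lambda)=\max_j\alpha_j(\Lambda).
\]
The maximum defining $\alpha_j$ exists because $\bigwedge^j\Lambda$ is discrete. Any $W$ attaining it is \emph{primitive}, meaning that $W=\Lambda\cap\R W$. The next two lemmas are standard (compare \cite{EMM,BGHM}), and we include their short proofs.

\begin{lem}\label{lem:lattice}
Let $\Lambda\subset\R^{2d}$ be a lattice.
\begin{enumerate}
\item For $r\geq1$, the number of $z\in\Lambda$ with $\|z\|\leq r$ is $O(r^{2d}\alpha(\Lambda))$.
\item If all nonzero vectors of $\Lambda$ have length at least $1$, then $\alpha(\Lambda)\ll1$.
\item If $U,W\subset\Lambda$ are primitive, then $\|U\cap W\|\,\|U+W\|\leq\|U\|\,\|W\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The points in question generate a subgroup $W$, of rank $j$ say. Its Voronoi cell in $\R W$ has volume $\|W\|$ and radius at most $jr$. The cells centred at our points have disjoint interiors and lie in a $j$-dimensional ball of radius $(j+1)r$. So there are $O(r^j\|W\|^{-1})$ of them.

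(2) The Voronoi cell of any subgroup $W$ contains the ball of radius $1/2$ in $\R W$.

(3) Let $\Pi$ and $\Pi'$ be the orthogonal projections with kernels $\R U$ and $\R(U\cap W)$. Then $\|U+W\|=\|U\|\,\|\Pi W\|$ and $\|W\|=\|U\cap W\|\,\|\Pi'W\|$. The contraction $\Pi$ maps $\Pi'W$ isomorphically onto $\Pi W$, so $\|\Pi W\|\leq\|\Pi'W\|$.
\end{proof}

Let $\Lambda_Z=\{(h,Zh+k):h,k\in\Z^d\}$. Lemma \ref{lem:lattice}(2) shows that
\begin{equation}\label{eq:base}
\alpha(\Lambda_Z)\ll1\quad\text{uniformly in }Z.
\end{equation}
Let $SL_2(\R)$ act on $\R^{2d}$ through the homomorphism
\[
\begin{pmatrix}a&b\\c&e\end{pmatrix}\mapsto\begin{pmatrix}a\,\Id&b\,Q^{-1}\\c\,Q&e\,\Id\end{pmatrix},
\qquad\text{and put}\qquad
a_T=\begin{pmatrix}T^{-1}&0\\0&T\end{pmatrix},\quad u_x=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]
Then $u_x\Lambda_Z=\Lambda_{Z+xQ}$ and $a_Tu_x=u_{T^2x}a_T$.

\begin{lem}\label{lem:weyl}
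We have $|\theta(x,\lambda)|^2\ll T^{-d}\alpha(a_T\Lambda_Z)$, where $Z=Z(x,\lambda)$.
\end{lem}

\begin{proof}
Expand the square and write the two variables of summation as $s\pm h/2$. This gives
\[
|\theta(x,\lambda)|^2=T^{-2d}\sum_{h\in\Z^d}e^{-\pi\|h\|^2/(2T^2)}\sum_{s\in\Z^d+h/2}e^{-2\pi\|s\|^2/T^2+2\pi\ii\langle Zh,s\rangle}.
\]
By Poisson summation, the inner sum has modulus at most $T^d\sum_{k\in\Z^d}e^{-\pi T^2\|Zh+k\|^2/2}$. Therefore
\[
|\theta(x,\lambda)|^2\leq T^{-d}\sum_{z\in a_T\Lambda_Z}e^{-\pi\|z\|^2/2}.
\]
Now sum over the shells $r-1\leq\|z\|<r$, for $r=1,2,\dots$, using Lemma \ref{lem:lattice}(1).
\end{proof}

\subsection{The bound on average}

Put
\[
\gamma=\frac12-\frac2d,\qquad\sigma(j)=\frac{\gamma}{d}\,j(2d-j)\quad(0\leq j\leq2d).
\]
The hypothesis $d\geq5$ says exactly that $\gamma>0$. We shall use the relations
\begin{equation}\label{eq:sigma}
\gamma\min\{j,2d-j\}\leq\sigma(j)\leq\frac d2-2,\qquad\frac{\sigma(j-i)+\sigma(j+i)}{2}=\sigma(j)-\frac{\gamma i^2}{d}.
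\end{equation}
The first lemma controls a single subgroup.

\begin{lem}\label{lem:one}
For $R\geq1$ and nonzero $w\in\bigwedge^j\R^{2d}$,
\[
\int_0^1\|a_Ru_xw\|^{-1/2}\,dx\ll R^{\sigma(j)}\|w\|^{-1/2}.
\]
\end{lem}

\begin{proof}
Assume that $\|w\|=1$ and let $m=\min\{j,2d-j\}\leq d$. In the standard basis of $\bigwedge^j\R^{2d}$, the map $a_R$ is diagonal with entries between $R^{-m}$ and $R^m$. Thus $\|a_Ru_xw\|^{-\gamma}\ll R^{\gamma m}\leq R^{\sigma(j)}$ for $x\in[0,1]$. Since $\frac12=\gamma+\frac2d$, it suffices to prove that
\begin{equation}\label{eq:critical}
\int_0^1\|a_Ru_xw\|^{-2/d}\,dx\ll1.
\end{equation}

Fix a decomposition of $\bigwedge^j\C^{2d}$ into irreducible representations $\mathrm{Sym}^k\C^2$ of $SL_2(\R)$. The bound on the eigenvalues of $a_R$ forces $k\leq d$. Some component $w'\in\mathrm{Sym}^k\C^2$ of $w$ has norm $\gg1$. Being a binary form, it factors as $w'=c\,\ell_1\cdots\ell_k$ with unit vectors $\ell_i\in\C^2$ and $|c|\gg1$. A product of nonzero linear forms is nonzero, so by compactness the norm of a product of $k$ linear forms is comparable to the product of their norms. Hence
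\[
\|gw\|\gg\|gw'\|\gg\prod_{i=1}^k\|g\ell_i\|\qquad\text{for all }g\in SL_2(\R).
\]
Apply H\"older's inequality with $d$ factors, of which $d-k$ are equal to $1$. This reduces \eqref{eq:critical} to the bound
\[
\int_0^1\|a_Ru_x\ell\|^{-2}\,dx=\int_0^1\frac{dx}{R^{-2}|z_1|^2+R^2|xz_1+z_2|^2}\ll1
\]
for unit vectors $\ell=(z_1,z_2)\in\C^2$. If $|z_1|\leq1/2$, then $|xz_1+z_2|\geq1/3$ and the integrand is bounded. Otherwise the integral is at most $4\int_\R(R^{-2}+R^2x^2)^{-1}dx=4\pi$.
\end{proof}

The next proposition is the estimate of G\"otze and Margulis for the exponent $1/2$, with a unipotent segment in place of a circle.

\begin{prop}\label{prop:mean}
For every lattice $\Lambda\subset\R^{2d}$ and every $T\geq1$,
\[
\int_0^1\alpha(a_Tu_x\Lambda)^{1/2}\,dx\ll T^{d/2-2}\alpha(\Lambda)^{1/2}.
\]
\end{prop}

\begin{proof}
For $k\geq0$ let $\D_k$ be the partition of $[0,1)$ into intervals $J=[x_J,x_J+4^{-k})$, and put $g_J=a_{2^k}u_{x_J}$. If $x=x_J+4^{-k}s$, then
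\begin{equation}\label{eq:rescale}
a_{2^kR}\,u_x=a_Ru_s\,g_J.
\end{equation}
So for every subgroup $W\subset\Lambda$,
\begin{equation}\label{eq:distort}
\|a_Tu_xW\|\asymp\|g_JW\|\qquad\text{if }x\in J\in\D_k\text{ and }2^k\leq T\leq2^{k+1}.
\end{equation}
For $J\in\D_k$ define
\[
F_j(J)=2^{-k\sigma(j)}\alpha_j(g_J\Lambda)^{1/2},\qquad F(J)=\sum_{j=0}^{2d}F_j(J),\qquad\Phi_k=\sum_{J\in\D_k}|J|\,F(J).
\]
We have $\Phi_0\ll\alpha(\Lambda)^{1/2}$ and $\sigma(j)\leq d/2-2$. By \eqref{eq:distort}, it is therefore enough to show that $\Phi_k\ll\Phi_0$ for all $k$.

Fix $j$. For each interval $J$ choose a subgroup $W_J\subset\Lambda$ of rank $j$ that minimises $\|g_JW_J\|$. For $K\in\D_l$ with $l\geq1$, let $K'\in\D_{l-1}$ be the interval containing $K$. Call $K$ \emph{new} if $W_K\neq W_{K'}$. We also count $[0,1)$ as new.

\emph{Step 1: only new intervals matter.} Each $J\in\D_k$ lies in a smallest new interval $K$, possibly $J$ itself, and then $W_J=W_K$. Suppose that $K\in\D_l$. By \eqref{eq:distort}, \eqref{eq:rescale} and Lemma \ref{lem:one}, the sum of $|J|F_j(J)$ over all $J\in\D_k$ assigned to this $K$ is
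\[
\ll2^{-k\sigma(j)}\int_K\|a_{2^k}u_xW_K\|^{-1/2}dx
=2^{-k\sigma(j)}|K|\int_0^1\|a_{2^{k-l}}u_s\,g_KW_K\|^{-1/2}ds
\ll|K|\,F_j(K).
\]
Consequently
\begin{equation}\label{eq:step1}
\sum_{J\in\D_k}|J|\,F_j(J)\ll\sum_{l=0}^k\ \sum_{K\in\D_l\text{ new}}|K|\,F_j(K).
\end{equation}

\emph{Step 2: there is a gain on every new interval.} Let $K\in\D_l$ be new, with $l\geq1$. The minimality of $W_{K'}$ and \eqref{eq:distort} give
\[
\|g_{K'}W_{K'}\|\leq\|g_{K'}W_K\|\ll\|g_KW_K\|=\alpha_j(g_K\Lambda)^{-1}.
\]
The subgroups $W_K$ and $W_{K'}$ are distinct, primitive and of rank $j$. So their intersection and sum have ranks $j-i$ and $j+i$ for some $i\geq1$. Lemma \ref{lem:lattice}(3), applied in $g_{K'}\Lambda$, now gives
\[
\alpha_j(g_K\Lambda)^2\ll\alpha_{j-i}(g_{K'}\Lambda)\,\alpha_{j+i}(g_{K'}\Lambda).
\]
Taking fourth roots and using the identity in \eqref{eq:sigma}, we get
\begin{equation}\label{eq:step2}
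F_j(K)\ll2^{-(l-1)\gamma/d}\sqrt{F_{j-i}(K')\,F_{j+i}(K')}\leq2^{-(l-1)\gamma/d}F(K').
\end{equation}

\emph{Step 3: summation.} Insert \eqref{eq:step2} into \eqref{eq:step1} and sum over $j$. For a constant $C$ depending only on $Q$, and for all $k\geq0$,
\[
\Phi_k\leq\Psi_k:=C\Phi_0+C\sum_{l=0}^{k-1}2^{-l\gamma/d}\Phi_l.
\]
It follows that $\Psi_{k+1}\leq(1+C2^{-k\gamma/d})\Psi_k$. Since $\gamma>0$, the product of these factors converges. Hence $\Phi_k\leq\Psi_k\ll\Phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}(1)]
Let $\Lambda=\Lambda_{Z(y,\lambda)}$. Lemma \ref{lem:weyl} gives $|\theta(y+x,\lambda)|\ll T^{-d/2}\alpha(a_Tu_x\Lambda)^{1/2}$. Integrate over $x\in[0,1]$, using Proposition \ref{prop:mean} and \eqref{eq:base}.
\end{proof}

\subsection{The pointwise bound}

As usual in the circle method, a large theta series forces a rational approximation. We read the approximation off from the minors of a basis matrix. For similar arguments see \cite{BGHM} and \cite[Section 3]{KY}.

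\begin{lem}\label{lem:inverse}
Let $T$ be sufficiently large, and suppose that $|\theta(x,\lambda)|\geq\epsilon\geq T^{-1/4}$. Then there are an integer $q\geq1$ and a matrix $M\in\mathrm{Mat}_d(\Z)$ with
\[
q\ll\epsilon^{-2}\qquad\text{and}\qquad\|qZ-M\|\ll\epsilon^{-2}T^{-2}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:weyl}, some subgroup $W\subset\Lambda_Z$ has $\|a_TW\|\ll\epsilon^{-2}T^{-d}\leq T^{1/2-d}$. On the other hand $\|W\|\gg1$ by \eqref{eq:base}. In the exterior algebra of $\R^{2d}$, the map $a_T$ multiplies every standard basis vector except $e_1\wedge\dots\wedge e_d$ by at least $T^{1-d}$. For large $T$, the wedge product of a basis of $W$ must therefore have a nonzero coordinate along $e_1\wedge\dots\wedge e_d$.

This means that $W$ has rank $d$, with a basis given by the columns of $\binom{H}{ZH+H'}$, where $H,H'\in\mathrm{Mat}_d(\Z)$ and $q:=|\det H|\geq1$. Put $E=Z+H'H^{-1}$. Then $a_TW$ has basis matrix
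\[
\begin{pmatrix}T^{-1}\Id\\TE\end{pmatrix}H.
\]
Up to sign, its $d\times d$ minors include $qT^{-d}$ and $qT^{2-d}E_{ab}$ for every entry $E_{ab}$ of $E$. Each minor has modulus at most $\|a_TW\|\ll\epsilon^{-2}T^{-d}$. The lemma follows with the integer matrix $M=-qH'H^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}(2)]
Let $T$ be large, so that $\epsilon\geq T^{-1/4}$ in both cases, and let $|x|,|\lambda|\leq2\epsilon^{-2}$. If $\|Z\|\leq T^{-5/4}$, Lemma \ref{lem:gauss} gives
\[
|\theta(x,\lambda)-\vartheta(x,\lambda)|\leq\sum_{k\neq0}e^{-\sqrt T\|k\|^2}\leq\epsilon.
\]
If $\|Z\|>T^{-5/4}$, the same lemma gives $|\vartheta(x,\lambda)|\leq T^{-3/8}\leq\epsilon$. It remains to show that $|\theta(x,\lambda)|<\epsilon$ in this case.

Suppose not, and take $q$ and $M$ from Lemma \ref{lem:inverse}. Since $\|qZ-M\|\ll T^{-3/2}$ and $\|qZ\|>T^{-5/4}$, we have $M\neq0$. Put $s=qx$. As $qZ=sQ+q\lambda T^{-2}\Id$, we get
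\begin{equation}\label{eq:approx}
|s|\ll\epsilon^{-4},\qquad\|sQ-M\|\ll\epsilon^{-4}T^{-2}.
\end{equation}

Suppose first that $Q$ is irrational and $\epsilon$ is fixed. Then $M$ belongs to a finite set of nonzero integer matrices that does not depend on $T$, $x$ or $\lambda$. This set has positive distance from the line $\R Q$, which contradicts \eqref{eq:approx} for large $T$.

Suppose next that $Q$ has type $(\kappa,A)$ and $\epsilon=T^{-1/4}$. Then $|s|\ll T$ and $\|sQ-M\|\ll T^{-1}$. Since $M\neq0$, we have $|s|\gg1$. After multiplying $s$ and $M$ by a bounded nonzero integer, we may assume that $s\geq1$. The Diophantine condition, with denominator $\lfloor s\rfloor$ and $t=s/\lfloor s\rfloor\in[1,2]$, gives
\[
\|sQ-M\|\geq A\lfloor s\rfloor^{-\kappa}\gg T^{-\kappa}.
\]
As $\kappa<1$, this is again a contradiction for large $T$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

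Both theorems come from one inequality.

\begin{lem}\label{lem:end}
We have $|N(I,T)-V(I,T)|\ll\bigl(\epsilon+\Delta(\epsilon,T)\bigr)\log^n(1/\epsilon)\,T^D$.
\end{lem}

\begin{proof}
By \eqref{eq:smooth}, it suffices to bound \eqref{eq:fourier}. Write $\theta_i=\theta(x_i,\lambda)$ and $\vartheta_i=\vartheta(x_i,\lambda)$. Telescoping gives
\[
\Bigl|\prod_{i=1}^n\theta_i-\prod_{i=1}^n\vartheta_i\Bigr|\leq\sum_{i=1}^n|\theta_i-\vartheta_i|\prod_{l\neq i}\bigl(|\theta_l|+|\vartheta_l|\bigr).
\]
Let $(\omega,\lambda)$ range over a cube $\mathcal{C}$ of the standard unit tiling of $\R^n$. Each $x_l$ then stays in an interval of length $2$. For each $i$, the linear map $\omega\mapsto(x_l)_{l\neq i}$ has determinant $\pm1$. So Theorem \ref{thm:theta}(1) and Lemma \ref{lem:gauss}, applied in these $n-1$ variables, give
\[
\int_{\mathcal{C}}\Bigl|\prod_{i=1}^n\theta_i-\prod_{i=1}^n\vartheta_i\Bigr|\,d\omega\,d\lambda\ll T^{-2(n-1)}\max_i\sup_{\mathcal{C}}|\theta_i-\vartheta_i|.
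\]
The supremum is at most $\Delta(\epsilon,T)$ if $\mathcal{C}\subset[-\epsilon^{-2},\epsilon^{-2}]^n$. On any other cube it is $O(1)$, and some coordinate has modulus at least $\epsilon^{-2}/2$ throughout that cube. The function $\phi$ in \eqref{eq:phi} varies by a bounded factor on unit intervals, and
\[
\int_\R\phi(\xi)\,d\xi\ll\log(1/\epsilon),\qquad\int_{|\xi|\geq\epsilon^{-2}/2}\phi(\xi)\,d\xi\ll\epsilon.
\]
Summing over the cubes, we obtain
\[
|\mathcal{R}|\ll T^{D}\bigl(\Delta(\epsilon,T)\log^n(1/\epsilon)+\epsilon\log^{n-1}(1/\epsilon)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each fixed $\epsilon$, Lemma \ref{lem:end} and Theorem \ref{thm:theta}(2) give
\[
\limsup_{T\to\infty}T^{-D}|N(I,T)-V(I,T)|\ll\epsilon\log^n(1/\epsilon).
\]
Letting $\epsilon\to0$ shows that $N(I,T)=V(I,T)+o(T^D)$. Both limits now follow from Lemma \ref{lem:volume}.
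\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take $\epsilon=T^{-1/4}$. For large $T$, Lemma \ref{lem:end} and Theorem \ref{thm:theta}(2) give $|N(I,T)-V(I,T)|\ll T^{D-1/4}\log^nT$. By Lemma \ref{lem:volume} we also have $V(I,T)\gg T^D$.
\end{proof}

\section{Volume estimates}\label{sec:volume}

This section depends only on Lemma \ref{lem:gauss} and on Karamata's Tauberian theorem \cite[Chapter XIII, \S5]{Fe}, which we use in the following form. Let $\nu$ be a positive measure on $[0,\infty)$ and let $b,c>0$. If $\int e^{-sr}d\nu(r)\sim cs^{-b}$ as $s\to0^+$, then $\nu([0,r])\sim cr^b/\Gamma(b+1)$ as $r\to\infty$.

\begin{lem}\label{lem:volume}
We have $V(I^\pm,T\sqrt{1\pm\epsilon})=V(I,T)+O(\epsilon T^D)$. Moreover, there is $C_{Q,n}>0$, independent of $I$, such that $V(I,T)\sim C_{Q,n}|I|\,T^D$ as $T\to\infty$.
\end{lem}

\begin{proof}
Give $\R^d$ the probability measure $e^{-\pi\|u\|^2}du$. By Lemma \ref{lem:gauss} with $T=1$ and $\lambda=0$, the random variable $Q(u)$ has an integrable characteristic function. It therefore has a bounded continuous density $p$. Under the product measure on $\R^{nd}$, the vector $\mathbf{Q}(v)$ has density
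\[
\rho(y)=\int_\R p(t)\,p(t-y_1)\cdots p(t-y_1-\dots-y_{n-1})\,dt.
\]
This is bounded and continuous, and $\rho(0)=\int p^n>0$. Rescaling gives, for every Borel set $S$,
\begin{equation}\label{eq:laplace}
\int_{\mathbf{Q}(v)\in S}e^{-\pi\|v\|^2/T^2}dv=T^D\int_S\rho(y/T^2)\,dy.
\end{equation}
In particular $V(S,T)\ll|S|\,T^D$.

By homogeneity, $V(S,T\sqrt c)=c^{nd/2}V(c^{-1}S,T)$. Take $c=1\pm\epsilon$ and $S=I^\pm$. The symmetric difference of $c^{-1}S$ and $I$ has measure $O(\epsilon)$, so the bound just proved gives the first claim.

For $S=I$, the right side of \eqref{eq:laplace} is asymptotic to $\rho(0)|I|\,T^D$. Apply Karamata's theorem with $\nu([0,r])=V(I,\sqrt r)$ and $s=\pi/T^2$. This gives the second claim, with
\[
C_{Q,n}=\frac{\pi^{D/2}}{\Gamma(D/2+1)}\int_\R p(t)^n\,dt.\qedhere
\]
\end{proof}

\end{document}
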